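\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\Uq}{U_q\tilde{\mathfrak{g}}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Rc}{\check{R}}
\newcommand{\hd}{\mathbin{\nabla}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\ve}{\varepsilon}

\title[Poles of Intertwiners and Lengths of Tensor Products]{Poles of Intertwiners and Lengths of Tensor Products for Untwisted Quantum Affine Algebras}
\author{Claude}
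\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dahiya and Mukhin computed the $R$-matrix of the first fundamental representation of type E$_8$ by a method which relies on a conjecture: if $V(a)\otimes V$ has only one non-trivial submodule, then the pole of the $R$-matrix at $a$ is at most simple. We settle this conjecture for generic $q$. For any two Kirillov--Reshetikhin modules of any untwisted type, we prove that the order of the pole is smaller than the length of the tensor product. Thus the method needs no hypothesis for these modules. In general the conjecture is false. For every $\g\neq\mathfrak{sl}_2$ and every $d\ge1$, we construct a prime real module $V$ such that $V(a)\otimes V$ has only one non-trivial submodule and the pole at $a$ has order $d$.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be an irreducible finite-dimensional module over an untwisted quantum affine algebra $\Uq$. Its normalized $R$-matrix is the intertwiner $\Rc(z):V(z)\otimes V\to V\otimes V(z)$ which fixes the product of the highest weight vectors. It is a rational function of $z$, and it solves the quantum Yang--Baxter equation. An explicit formula for $\Rc(z)$ starts with its denominator, that is, with the location and the orders of the poles.

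Such formulas are rare when $V\otimes V$ has multiplicities over $U_q\g$. The trigonometric $R$-matrix of type E$_8$ was found in \cite{Z20} and placed in a uniform family in \cite{WZ24}. Dahiya and Mukhin derived it from the $q$-characters, see \cite[Theorem 5.14]{DM25}. Their method locates the poles by decomposing $V(a)\otimes V$ in the Grothendieck ring. For the orders, it depends on the following statement.

\begin{con}[{\cite[Conjecture 3.4]{DM25}}]\label{conj}
If $V(a)\otimes V$ has exactly one non-zero proper submodule, then the order of the pole of $\Rc(z)$ at $z=a$ is at most one.
\end{con}

More generally, they expect the inequality
\begin{equation}\label{expect}
\text{order of the pole of $\Rc(z)$ at $z=a$}\ \le\ \text{length of $V(a)\otimes V$}-1 .
\end{equation}

The known implication goes the other way: for real modules, a simple pole gives length two, see \cite{KKOP20}. The orders themselves are known in many cases. See \cite{Fu22} for the fundamental modules of simply-laced types and \cite{OS25} for many Kirillov--Reshetikhin (KR) modules. Recently, Cao, Fujita and Murakami \cite{CFM26} computed them for all KR modules, and for all modules which correspond to cluster monomials. To our knowledge, these works give no lower bound for the length in terms of the order, and Conjecture \ref{conj} has remained open.

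\medskip

In this paper we obtain the following answer.

\emph{For any two KR modules $M,N$ of any untwisted type, the order of the pole is smaller than the length of $M\otimes N$.} In fact, the Jantzen filtration of $M\otimes N$ has no gaps, see Theorem \ref{thm KR}. So Conjecture \ref{conj} and \eqref{expect} hold for all KR modules, and in particular for all fundamental modules. This removes the hypothesis from the method of \cite{DM25} for the whole class of KR modules.

\emph{For every $\g\ne\mathfrak{sl}_2$ and every $d\geq 1$, there are a prime real module $V$ and a point $a$ such that $V(a)\otimes V$ has exactly one non-zero proper submodule and $\Rc(z)$ has a pole of order $d$ at $a$}, see Theorem \ref{thm counter}. So no function of the length bounds the order. For prime modules, Conjecture \ref{conj} holds if and only if $\g=\mathfrak{sl}_2$. Without primality it fails for $\mathfrak{sl}_2$ as well, for an elementary reason, see Section \ref{A1 sec}.

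\medskip

Both results come from Lemma \ref{key}. Suppose that a real module $S$ commutes with $N$ and has a simple pole with $X$. The lemma says that every non-zero layer of the Jantzen filtration for the pair ($N$, head of $S\otimes X$) comes from a non-zero layer, with the same number, for the pair $(N,X)$. The Jantzen filtrations of tensor products were introduced in \cite{FH24}.

Here is an example in type D$_4$. Let $V_{i,p}$ be the $i$-th fundamental module with spectral parameter $q^p$, and let $N=V_{2,4}$. The $R$-matrix of $V_{2,0}$ and $N$ has a double pole. The head of $V_{1,-5}\otimes V_{2,0}$ is $V_{1,-1}$, which has a simple pole with $N$. The module $V_{1,-5}$ commutes with $N$. Hence the layers number $0$, $1$ and $2$ of $N\otimes V_{2,0}$ are all non-zero, and the length is at least three. In general, we take a KR module apart by such steps, so that the order drops by at most one at a time. The steps are read from the $q$-character of the first fundamental module. This works in all cases except for one node of E$_8$, which needs a separate argument.

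The counterexamples are modeled on the identity $x_0x_3=x_1x_2+z$ in the Kronecker cluster algebra, see \cite{SZ04}. We use the monoidal categorification of \cite{KKOP24} to find two prime modules with length two and a pole of order $d$. Then we join them into a single prime module $V$.

We assume that $q$ is transcendental, since several results we quote are published for generic $q$. We do not treat the twisted algebras or the Yangians.

\medskip

The paper is organized as follows. Section \ref{prel sec} collects the known facts we use. In Section \ref{meth sec} we bound the orders of poles and prove the lemma on Jantzen filtrations. Section \ref{KR sec} deals with the KR modules, and Section \ref{other sec} contains the counterexamples.

\section{Preliminaries}\label{prel sec}

\subsection{Quantum affine algebras}
Our notation is as follows.
\begin{enumerate}
\item Let $\g$ be a simple Lie algebra of rank $r$ with Cartan matrix $(C_{ij})$ and minimal symmetrizer $(d_i)$. The nodes are numbered as in \cite{DM25}. The numbering of the classical types is the usual one. In type E$_r$ the nodes $1,\dots,r-1$ form a chain and $r$ is attached to $r-3$. In types F$_4$ and G$_2$ the chain starts with a short node.
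\item Let $h=h^\vee\max_i d_i$, where $h^\vee$ is the dual Coxeter number. Let $i\mapsto i^*$ be the involution of the nodes induced by $-w_0$.
\item Give the edge joining $j$ and $k$ the length $\min(d_j,d_k)$. Let $\delta(i,j)$ be the resulting distance in the Dynkin diagram. We have $\delta(i,j)<h$.
\item Let $q\in\C^\times$ be transcendental. All $\Uq$-modules are finite-dimensional of type 1. We write $\ell(X)$ for the length of $X$, and $X[s]=X(q^s)$.
\item Two irreducible modules \emph{commute} if their tensor product is irreducible. An irreducible module is \emph{real} if it commutes with itself. It is \emph{prime} if it is non-trivial and is not a tensor product of two non-trivial modules.
\end{enumerate}

\subsection{\texorpdfstring{$q$}{q}-characters}
KR modules whose spectral parameters lie in different cosets of $q^\Z$ commute, so integer powers of $q$ are enough for us. We write $Y_{i,p}$, or $\mathrm{i}_p$, for $Y_{i,q^p}$, and call $p\in\Z$ the \emph{position} of this variable. Set
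$$A_{j,b}=Y_{j,b-d_j}Y_{j,b+d_j}\prod_{k\ne j}\ \prod_{s=1}^{-C_{kj}}Y_{k,\,b+C_{kj}+2s-1}^{-1}\ ,\qquad A^u=\prod_{j,b}A_{j,b}^{u_{j,b}}\ .$$
Let $L(m)$ be the irreducible module with highest monomial $m$. For $X=L(m)$ we write $m=m_X$. The fundamental modules and the KR modules are
$$V_{i,p}=L(Y_{i,p}),\qquad W^{(i)}_{k,p}=L\big(Y_{i,p}Y_{i,p+2d_i}\cdots Y_{i,p+2(k-1)d_i}\big).$$
We call $Y_{i,p}$ the first and $Y_{i,p+2(k-1)d_i}$ the last variable of $W^{(i)}_{k,p}$. Let $\D X$ be the dual module with evaluation map $X\otimes\D X\to\C$. Then $\D L(m)=L(\D m)$, where $\D Y_{i,p}=Y_{i^*,p+h}$.

\begin{thm}\label{qchar thm}\leavevmode
\begin{enumerate}
\item \cite{FM01} Every monomial of $\chi_q(L(m))$ has the form $mA^{-u}=(\D m)^{-1}A^{u'}$ with $u,u'\geq0$. The lowest monomial is $(\D m)^{-1}$. A fundamental module has only one dominant monomial.
\item \cite{N03, H06} KR modules are real. If $W$ is a KR module with last variable $Y_{j,c}$, then every monomial $m_WA^{-u}\neq m_W$ of $\chi_q(W)$ has $u_{j,c+d_j}>0$.
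\item \cite{H07} There is an exact autoequivalence $X\mapsto\overline X$ which reverses tensor products, inverts spectral parameters, and acts on highest monomials by $Y_{i,p}\mapsto Y_{i,-p}$. We call it the \emph{mirror}. The substitution $Y_{j,s}\mapsto Y_{j,t-s}^{-1}$ turns $\chi_q(V_{e,0})$ into $\chi_q(\D^{-1}V_{e,t})$.
\item \cite{H10} Write $m=m^{<p}m^{\geq p}$ according to the positions. The sum of the monomials of $\chi_q(L(m))$ which agree with $m$ at all positions less than $p$ equals $m^{<p}\chi_q(L(m^{\geq p}))$. \qed
\end{enumerate}
\end{thm}

For a monomial $m$, define $v(m)=(v_{j,b}(m))$ by
$$m\cdot\D m=A^{v(m)}.$$
The map $v$ is additive, and $v(m)\geq0$ if $m$ is dominant.

\begin{lem}\label{positions}\leavevmode
\begin{enumerate}
\item Let $u\geq0$, $u\neq 0$. The smallest position in $A^u$ is the minimum of $b-d_j$ over the support of $u$, and the largest one is the maximum of $b+d_j$. The variables at these two positions have positive exponents.
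\item If $v_{j,b}(Y_{i,p})\ne0$, then $b-d_j\geq p+\delta(i,j)$ and $b+d_j\le p+h-\delta(i^*,j)$. If one of these is an equality, then $v_{j,b}(Y_{i,p})=1$.
\item Let $W$ be a KR module with last variable $Y_{j,c}$, and let all positions in $m_X$ be less than $c+2d_j$. If $\gamma$, $\gamma'$ are monomials of $\chi_q(X)$, $\chi_q(W)$ and $\gamma\gamma'$ is dominant, then $\gamma'=m_W$.
\item If $L(m_1)$ and $L(m_2)$ commute, then they still commute after we delete from $m_1$ and $m_2$ all variables whose positions lie outside a given interval.
\end{enumerate}
\end{lem}
\begin{proof}
The inverted variables in $A_{j,b}$ have positions strictly between $b-d_j$ and $b+d_j$. This gives (1). Part (3) follows from (1) and Theorem \ref{qchar thm}\,(2).

For (2), let $v=v(Y_{i,p})$ and compare the exponents of $Y_{j,b-d_j}$ in $A^v=Y_{i,p}Y_{i^*,p+h}$. If $v_{j,b}>0$, then either $Y_{j,b-d_j}$ is one of the two variables on the right, or $v_{k,b'}>0$ for a neighbor $k$ of $j$ and some $b'$ with $b'-d_k\le b-d_j-\min(d_j,d_k)$. The first inequality follows by induction on $b-d_j$. When it is an equality, only the neighbor on the path to $i$ contributes, so $v_{j,b}=1$ by induction along this path. For the second inequality use $Y_{j,b+d_j}$ in the same way.

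By (1), the monomial $mA^{-u}$ agrees with $m$ at the positions less than $p$ if and only if $b-d_j\geq p$ on the support of $u$. Hence the sum in Theorem \ref{qchar thm}\,(4) is multiplicative in tensor products. This proves (4) for the intervals $[p,\infty)$. The mirror gives it for $(-\infty,p]$, and we combine the two.
\end{proof}

\subsection{\texorpdfstring{$R$}{R}-matrices}
For irreducible $M$ and $N$, let $\Rc_{M,N}(z):M(z)\otimes N\to N\otimes M(z)$ be the normalized $R$-matrix. Its inverse is $\Rc_{N,M}(z^{-1})$. Let $\oo(M,N)\geq 0$ be the order of its pole at $z=1$, and set
$$\dd(M,N)=\oo(M,N)+\oo(N,M),\qquad \mathbf r_{M,N}=(z-1)^{\oo(M,N)}\Rc_{M,N}(z)\big|_{z=1}.$$
We choose the coproduct so that $\oo(V_{i,p},V_{j,s})=0$ for $p\geq s$, as in \cite{FM01, KKOP20}. The opposite coproduct interchanges $\oo(M,N)$ and $\oo(N,M)$, which does not affect our theorems.

The matrix $\Rc_{M,N}(z)$ is the action of the universal $R$-matrix, followed by the flip and divided by a scalar series. The action of the universal $R$-matrix is functorial in both factors. On $M(z)\otimes N_1\otimes N_2$ it is the composition of the actions for $N_1$ and $N_2$. We use these two properties freely.

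\begin{thm}[\cite{KKKO15, KKOP20, KKOP24}]\label{R thm}
Let $M,N,X$ be irreducible modules.
\begin{enumerate}
\item Let $M$ or $N$ be real. Then $M\otimes N$ has an irreducible head $M\hd N$, which is the image of $\mathbf r_{M,N}$, and an irreducible socle $N\hd M$. We have $M\hd N=L(m_Mm_N)$ if and only if $\oo(M,N)=0$. The modules commute if and only if $\dd(M,N)=0$. If $\dd(M,N)=1$, then $\ell(M\otimes N)=2$.
\item If $M$ and $N$ are real and $\dd(M,N)\le1$, then $M\hd N$ is real.
\item If $M$ is real, then $(M\hd X)\hd\D M=X$.
\item Every composition factor $T$ of $M\otimes N$ satisfies $\dd(T,X)\le\dd(M,X)+\dd(N,X)$, with equality if $M$ and $N$ commute. For $T=L(m_Mm_N)$ the same inequality holds for $\oo(\cdot,X)$ and for $\oo(X,\cdot)$. \qed
\end{enumerate}
\end{thm}

We refer to part (4) as subadditivity. For $u=(u_{j,b})$ put $\langle u,Y_{j,c}\rangle=u_{j,c-d_j}-u_{j,c+d_j}$, and extend this additively to all monomials.

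\begin{lem}[{\cite[Lemma 2.6]{FM01}}]\label{diagonal}
Let $x\in X$ be a vector of extremal weight with monomial $m_XA^{-u}$, and let $w\in N$ be the highest weight vector. The entry of $\Rc_{X,N}(z)$ from $x\otimes w$ to $w\otimes x$ has a pole of order exactly $\langle u,m_N\rangle$ at $z=1$, where a negative order means a zero. In particular, $\oo(X,N)\geq\langle u,m_N\rangle$. \qed
\end{lem}

In \cite{FM01} the module $N$ is fundamental. The general case follows, since this entry is the product of the entries for the fundamental factors of $m_N$.

\section{Orders of poles and Jantzen filtrations}\label{meth sec}

\subsection{An upper bound for the order}
We start with a form of the crossing relation of \cite{AK97}.

\begin{lem}\label{crossing}
For irreducible $X$ and $N$ we have $\oo(X,N)=\oo(N,\D X)+\langle v(m_X),m_N\rangle$.
\end{lem}
\begin{proof}
The partial transposition in $X$ turns $\Rc_{X,N}$ into an intertwiner from $N\otimes\D X$ to $\D X\otimes N$ which has the same entries. It equals $f\cdot\Rc_{N,\D X}$, where $f$ is the entry of Lemma \ref{diagonal} for the lowest weight vector of $X$. The monomial of that vector is $m_XA^{-v(m_X)}$.
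\end{proof}

The next proposition can also be extracted from \cite{CFM26}. We give a direct proof.

\begin{prp}\label{bound}
Let $N=W^{(j)}_{l,c}$ and let $X$ be irreducible.
\begin{enumerate}
\item If no position in $m_X$ exceeds the last position in $m_N$, then $\oo(N,X)=0$.
\item We always have $\oo(X,N)\le v_{j,c-d_j}(m_X)$.
\end{enumerate}
\end{prp}
\begin{proof}
(1) By subadditivity, we may assume that $X=V_{i,p}$. Write $m_N=m'm''$, where $m'$ collects the variables with positions at most $p$. Then $\oo(L(m''),X)=0$. If $m'\neq1$, its last position $p'$ satisfies $p'\le p<p'+2d_j$. Apply Lemma \ref{positions}\,(3) to each of the KR modules $L(m')$ and $X$. We see that $L(m')\otimes X$ has only one dominant monomial. So these modules commute, and $\oo(N,X)=0$ by subadditivity.

(2) Let $N''=W^{(j)}_{l+n,c}$ with $n$ large, and let $N'=L(m_{N''}/m_N)$. By (1), we have $\oo(N',X)=\oo(N'',\D X)=0$. The sum in Lemma \ref{crossing} telescopes, and we get $\oo(X,N'')=v_{j,c-d_j}(m_X)$. It remains to show that $\oo(X,N)\le\oo(X,N'')$.

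The module $N''$ is the socle of $N\otimes N'$. On $X\otimes N''$ we have
$$\Rc_{X,N}\otimes1=\big(1\otimes\Rc_{X,N'}^{-1}\big)\,\Rc_{X,N''},$$
and $\Rc_{X,N'}^{-1}$ is regular at $z=1$. So the left hand side has a pole of order at most $\oo(X,N'')$ on $X\otimes N''$. The contractions of $N''\subset N\otimes N'$ with the linear forms on $N'$ span $N$, because they span the image of a non-zero homomorphism $N''\otimes\D N'\to N$. Hence the same bound holds for $\Rc_{X,N}$.
\end{proof}

\begin{cor}\label{commute}
Let $N=W^{(j)}_{l,c}$, $Z=V_{e,t}$ and $S=\D^{-1}Z$.
\begin{enumerate}
\item If $\oo(W^{(i)}_{k,p},N)>0$, then $c>p+\delta(i,j)$.
\item If $c+\delta(e,j)>t$, then $\dd(S,N)=0$ and $\dd(Z,N)\le v_{j,c-d_j}(Y_{e,t})$.
\item If $c+\delta(e,j)=t$, then $\dd(S,V_{j,c})=\oo(S,V_{j,c})=1$.
\end{enumerate}
In particular, two fundamental modules whose positions differ by at least $h$ commute, unless they are dual to each other, in which case $\dd=1$.
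\end{cor}
\begin{proof}
Part (1), and the equality $\oo(S,N)=0$ in part (2), follow from Proposition \ref{bound} and Lemma \ref{positions}\,(2). In part (2) we also have $\oo(N,Z)=\oo(N,S)=0$ by (1), and Proposition \ref{bound} bounds $\oo(Z,N)$. In part (3) we have $v_{j,c-d_j}(m_S)=1$ and $v_{j,c+d_j}(m_S)=0$. So $\oo(S,V_{j,c})$ is at most one by Proposition \ref{bound} and at least one by Lemma \ref{crossing}. Finally, $\oo(V_{j,c},S)=0$ since $t-h<c$.
\end{proof}

\subsection{The Jantzen filtration}
Let $N$, $X$ be irreducible. Put $\zeta=z-1$ and $\rho=\zeta^{\oo(N,X)}\Rc_{N,X}(z)$, a matrix over $\C[[\zeta]]$. Let $F^k$ be the set of values at $\zeta=0$ of those $w\in(N\otimes X)[[\zeta]]$ for which $\rho w$ is divisible by $\zeta^k$. This is a decreasing filtration of $N\otimes X$ by submodules, cf. \cite{FH24}. Define
$$J(N,X)=\{k\geq0: F^k\neq F^{k+1}\}.$$
It is the set of exponents in the Smith normal form of $\rho$. Therefore its minimum is $0$, its maximum is $\dd(N,X)$, and
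\begin{equation}\label{J properties}
J(X,N)=\dd(N,X)-J(N,X),\qquad J(\overline X,\overline N)=J(N,X),\qquad |J(N,X)|\le\ell(N\otimes X).
\end{equation}

\begin{lem}\label{key}
Let $S$ and $N$ be commuting real modules, and let $X$ be an irreducible module with $\dd(S,X)\le1$. Put $X'=S\hd X$. Then
$$\ell(N\otimes X')\le\ell(N\otimes X),\qquad J(N,X')\subset J(N,X).$$
\end{lem}
\begin{proof}
Consider the intertwiner
$$\phi=\zeta^{\oo(S,X)}(1\otimes\Rc_{S,X})(\Rc_{S,N}\otimes1):\ S(z)\otimes N\otimes X\to N\otimes X\otimes S(z).$$
It is a scalar multiple of the universal $R$-matrix. So it induces a map $\phi_T:S(z)\otimes T\to T\otimes S(z)$ for every subquotient $T$ of $N\otimes X$. Let $\Phi(T)\subset T\otimes S$ be the image of $\phi_T$ at $\zeta=0$.

By our assumptions, both $\phi$ and $\zeta\phi^{-1}$ are regular at $\zeta=0$, and the same holds for every $\phi_T$. Thus the Smith exponents of $\phi_T$ are $0$ or $1$. Consequently, the corank of $\phi_T$ at $\zeta=0$ is the order of vanishing of $\det\phi_T$, and $\dim\Phi(T)$ is additive in short exact sequences. For $T'\subset T$, the map $\Phi(T)\to\Phi(T/T')$ is onto, and its kernel $\Phi(T)\cap(T'\otimes S)$ contains $\Phi(T')$. Counting dimensions, we get
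\begin{equation}\label{exact}
\Phi(T')=\Phi(T)\cap(T'\otimes S),\qquad \Phi(T)/\Phi(T')=\Phi(T/T').
\end{equation}
If $T$ is irreducible, then the value of $\phi_T$ at $\zeta=0$ is a multiple of $\mathbf r_{S,T}$, so $\Phi(T)$ is irreducible or zero. Also $\Phi(N\otimes X)=N\otimes X'$, where $X'\subset X\otimes S$ is the image of $\mathbf r_{S,X}$. This proves the inequality for the lengths.

Now we put the spectral parameter on $N$. The regular maps
$$(1\otimes\rho)(\Rc_{N,S}\otimes1)\ \text{ on }N(z)\otimes S\otimes X,\qquad (1\otimes\Rc_{N,S})(\rho\otimes1)\ \text{ on }N(z)\otimes X\otimes S$$
are the same scalar multiple of the universal $R$-matrix. Hence they are compatible with $S\otimes X\twoheadrightarrow X'\hookrightarrow X\otimes S$, and they induce a regular multiple $\rho'$ of $\Rc_{N,X'}$. Each of these three maps defines a filtration as above. Since $\Rc_{N,S}$ is regular and invertible at $\zeta=0$, the first two filtrations are $(\mathbf r_{S,N}\otimes1)(S\otimes F^k)$ and $F^k\otimes S$. The filtration $G^k$ of $N\otimes X'$ defined by $\rho'$ therefore satisfies
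$$\Phi(F^k)\subset G^k\subset(N\otimes X')\cap(F^k\otimes S).$$
By \eqref{exact}, the two ends coincide. Thus $G^k\neq G^{k+1}$ implies $F^k\neq F^{k+1}$.

It remains to check that $\rho'$ has the right normalization, that is, $G^1\neq G^0$. The module $S\otimes N\otimes X$ has an irreducible head, because $S\otimes N$ is real. So its proper submodule $S\otimes F^1$ cannot map onto its non-zero quotient $\Phi(F^0)=G^0$.
\end{proof}

The mirror gives the same statement for $X'=X\hd S$, with the inclusion $J(X',N)\subset J(X,N)$.

\section{The Kirillov--Reshetikhin modules}\label{KR sec}

\begin{thm}\label{thm KR}
Let $M$ and $N$ be KR modules. Then $J(N,M)=\{0,1,\dots,\dd(M,N)\}$. In particular,
$$\oo(M,N)+\oo(N,M)\le\ell(M\otimes N)-1.$$
\end{thm}

\begin{cor}
Conjecture \ref{conj} and inequality \eqref{expect} hold for every KR module $V$ of every untwisted type. \qed
\end{cor}

For example, for $V=V_{1,0}$ of type E$_8$ the tensor product has length two at each of the four poles, see \cite[Lemma 5.13]{DM25}. So these poles are simple, as assumed in the proof of \cite[Theorem 5.14]{DM25}. In this particular case, one can also see this from the denominators in \cite{Fu22}.

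\subsection{One step}
Fix $N=W^{(j)}_{l,c}$, and a module $M'=L(m')$ which is a KR module or the trivial module. The positive part of a monomial is the product of its factors with positive exponents.

\begin{lem}\label{step}
Let $X=L(Y_{i,p}m')$, let $e$ be a node, and let $t=p+\delta(e,i)$. Assume the following.
\begin{enumerate}
\item[(a)] We have $c+\delta(e,j)>t$. If $M'$ has first variable $Y_{j',c'}$, then also $c'+\delta(e,j')>t$.
\item[(b)] Exactly one monomial of $\chi_q(V_{e,0})$ has positive part $Y_{i,\delta(e,i)}$. It is either $Y_{e,0}$, with $i=e$, or $Y_{i,\delta(e,i)}Y_{i',b}^{-1}$ with $b>\delta(e,i')$.
\end{enumerate}
Put $X'=M'$ in the first case of \textup{(b)}, and $X'=L(Y_{i',t-b}m')$ in the second case. Then
$$X'=(\D^{-1}V_{e,t})\hd X,\qquad J(N,X')\subset J(N,X),\qquad \dd(N,X)-\dd(N,X')\le v_{j,c-d_j}(Y_{e,t}).$$
\end{lem}
\begin{proof}
Let $Z=V_{e,t}$ and $S=\D^{-1}Z$. By Corollary \ref{commute}, the module $S$ commutes with $N$ and $M'$, and $\dd(S,V_{i,p})=\oo(S,V_{i,p})=1$. Hence $\dd(S,X)\le1$.

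By Lemma \ref{positions}\,(3), the highest monomial of $U=S\hd V_{i,p}$ is $\gamma Y_{i,p}$, where $\gamma\ne m_S$ is a monomial of $\chi_q(S)$. It is not dominant, so its only inverted factor is $Y_{i,p}^{-1}$. By (b) and Theorem \ref{qchar thm}\,(3), the module $U$ is trivial or $V_{i',t-b}$, respectively.

By (a), Corollary \ref{commute}\,(1) and the triangle inequality, $\oo(M',V_{i,p})=\oo(M',U)=0$. So $X=M'\hd V_{i,p}$ and $X'=M'\hd U$. The module $S\otimes M'\otimes V_{i,p}\cong M'\otimes S\otimes V_{i,p}$ has an irreducible head, and it maps onto both $S\hd X$ and $X'$. Thus $X'=S\hd X$, and Lemma \ref{key} gives the inclusion. Finally, $X=X'\hd Z$, so $\dd(N,X)\le\dd(N,X')+\dd(N,Z)$. Now use Corollary \ref{commute}\,(2).
\end{proof}

The next lemma is read from the $q$-characters of the first fundamental modules. They are listed in \cite[Sections 4, 5 and 7]{DM25}.

\begin{lem}\label{table}
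Condition \textup{(b)} holds for $e=1$ and every node $i$. For $i\neq1$, the monomial in question is $(\mathrm{i}-1)_i^{-1}\mathrm{i}_{i-1}$, except for the following ones.
\begin{center}\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c@{\hspace{1cm}}l}
Type & Monomials\\
\textup{B}$_r$ & $(\mathrm{i}-1)_{2i}^{-1}\mathrm{i}_{2i-2}$ for $1<i<r$,\quad $\mathrm{r}_{2r+1}^{-1}\mathrm{r}_{2r-3}$\\
\textup{D}$_r$ & $\mathrm{r}_r^{-1}(\mathrm{r}-1)_{r-2}$,\quad $(\mathrm{r}-1)_r^{-1}\mathrm{r}_{r-2}$\\
\textup{E}$_6$ & $6_5^{-1}4_3$,\quad $1_8^{-1}5_4$,\quad $5_6^{-1}6_3$\\
\textup{E}$_7$ & $7_6^{-1}5_4$,\quad $1_{10}^{-1}6_5$,\quad $6_7^{-1}7_4$\\
\textup{E}$_8$ & $8_7^{-1}6_5$,\quad $1_{12}^{-1}7_6$,\quad $7_8^{-1}8_5$\\
\textup{F}$_4$ & $1_8^{-1}4_4$
\end{tabular}
\end{center}
Moreover, $v_{j,b}(Y_{1,0})\le1$ for all $j,b$, with one exception. In type \textup{E}$_8$, the number $v_{5,b}(Y_{1,0})$ is $2$ for $b=15$, it is $1$ for the other odd $b$ with $5\le b\le25$, and it is $0$ otherwise. \qed
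\end{lem}

\subsection{Proof of Theorem \ref{thm KR}}\label{proof sec}
Let $M=W^{(i)}_{k,p}$ and $N=W^{(j)}_{l,c}$. We use induction on $k+l$. The statement is clear if one of the modules is trivial or if $\dd(M,N)=0$. By \eqref{J properties}, it is invariant under the exchange of $M$ and $N$, and under the mirror. So we may assume that $\oo(M,N)>0$. In type E$_8$, replacing $(M,N)$ with $(\overline N,\overline M)$ if necessary, we may also assume that
$$j\neq5,\qquad\text{or}\qquad i=j=5\ \text{ and }\ k\le l.$$
The second case is treated in Section \ref{E8 sec}, and we exclude it here.

Let $m'=m_M/Y_{i,p}$ and $M'=L(m')$. By Corollary \ref{commute}\,(1), we have $c+\delta(1,j)>p+\delta(1,i)$. So Lemma \ref{step} applies to $X=M$ with $e=1$. It replaces $Y_{i,p}$ by another variable or removes it. The new variable has a smaller value of $t$, so (a) still holds and we can repeat the step. By Lemma \ref{table}, each step lowers $\dd(N,\cdot)$ by at most one.

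If the variable is never removed, its position tends to $-\infty$. Once it is some $Y_{i',p'}$ with $p'<\min(c-h,p)$, we apply Lemma \ref{step} with $e=i'$. This removes the variable and does not lower $\dd(N,\cdot)$, by Lemma \ref{positions}\,(2).

We obtain modules $X_0=M,X_1,\dots,X_n=M'$ such that $J(N,X_s)\subset J(N,M)$ for all $s$, and the maxima $\dd(N,X_s)$ of these sets decrease by at most one at a time. Hence $J(N,M)$ contains all integers from $\dd(N,M')$ to $\dd(N,M)$. By induction, the smaller non-negative integers lie in $J(N,M')\subset J(N,M)$.

\subsection{Type E\texorpdfstring{$_8$}{8}}\label{E8 sec}
Let $M=W^{(5)}_{k,0}$ and $N=W^{(5)}_{l,c}$, where $k\le l$ and $c>0$. Keep the notation $m'$, $M'$. Put $B(m)=v_{5,c-1}(m)$. The steps with $e=1$ are
\begin{equation}\label{chain 1}
5_0\to4_{-1}\to3_{-2}\to2_{-3}\to1_{-4}\to\emptyset,\qquad t=4,\,2,\,0,\,-2,\,-4 .
\end{equation}
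We have $B(Y_{1,t})\le1$ unless $t=c-16$. So the previous argument works unless $c\in\{12,14,16,18,20\}$, which we now assume. All modules $X$ below satisfy $\oo(N,X)=0$ and $\dd(N,X)\le B(m_X)$, by Proposition \ref{bound}. The following equality is a special case of the formula in \cite{CFM26}.

\begin{lem}\label{equality}
We have $\dd(N,M)=B(m_M)$.
\end{lem}
\begin{proof}
Let $v=v(Y_{5,0})$. For $0\le n<30$, the equation $A^v=Y_{5,0}Y_{5,30}$ gives
$$\gamma_n:=Y_{5,0}\prod_{j,\ b\le n}A_{j,b}^{-v_{j,b}}=\prod_jY_{j,n}^{\,v_{j,n+1}}Y_{j,n+1}^{-v_{j,n}}.$$
Recall the braid group action $T_j(Y_{i,p})=Y_{i,p}A_{j,p+1}^{-\delta_{ij}}$. By \cite{C02}, the monomial of the extremal vector of weight $w\lambda$ in a module $L(m)$ of highest weight $\lambda$ is $T_w(m)$. The formula shows that $\gamma_{n+1}$ is obtained from $\gamma_n$ by applying the $T_j$ for all $j$ in one part of the bipartite Dynkin diagram. The two parts alternate, and the resulting word is reduced. Hence the product of the shifts of $\gamma_{c-1}$ by $0,2,\dots,2k-2$ is the monomial $m_MA^{-u}$ of an extremal vector of $M$. We have $u_{5,c-1}=B(m_M)$, and $u_{5,c+2l-1}=0$ since $k\le l$. Now apply Lemma \ref{diagonal}.
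\end{proof}

This equality is inherited along the steps. Let $Z$ be fundamental with $\dd(N,Z)\le B(m_Z)$, and let $X'=(\D^{-1}Z)\hd X$. Suppose that $m_{X'}=\gamma m_X$, where $\gamma$ is a monomial of $\chi_q(\D^{-1}Z)$, and that all positions in $\gamma m_Z$ lie in $[c-31,c-1]$. Write $\gamma m_Z=A^u$ with $u\geq0$. By Lemma \ref{positions}\,(1), $B(A^u)=u_{5,c-1}+u_{5,c-31}=0$. Hence
\begin{equation}\label{B additive}
B(m_{X'})=B(m_X)-B(m_Z).
\end{equation}
If $\dd(N,X)=B(m_X)$, then $B(m_{X'})\geq\dd(N,X')\geq\dd(N,X)-B(m_Z)=B(m_{X'})$, so $\dd(N,X')=B(m_{X'})$. The condition on the positions holds in all steps used in this section.

For $c\le18$ we use a second chain. The $q$-character of $V_{7,0}$ starts with $7_0+7_2^{-1}6_1+6_3^{-1}5_2$, and all its other monomials involve $A_{5,3}^{-1}$. So Lemma \ref{step} applies to $M$ with $e=7$, $t=2$. Continuing with $e=1$, we get
\begin{equation}\label{chain 2}
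5_0\to6_{-1}\to8_{-3}\to7_{-6}\to1_{-12}\to\emptyset,\qquad t=2,\,4,\,2,\,0,\,-12 .
\end{equation}
For every variable $y$ in \eqref{chain 1} or \eqref{chain 2}, the set $J(N,M)$ contains $\dd(N,L(ym'))=B(m')+B(y)$. By \eqref{B additive} and Lemma \ref{table}, the numbers $B(y)$ are as follows.
\begin{center}\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c@{\hspace{1cm}}ccccc@{\hspace{1cm}}cccc}
$c$ & $5_0$ & $4_{-1}$ & $3_{-2}$ & $2_{-3}$ & $1_{-4}$ & $6_{-1}$ & $8_{-3}$ & $7_{-6}$ & $1_{-12}$\\
12 & 6&5&4&3&2 & 4&3&2&1\\
14 & 6&5&4&3&1 & 4&3&2&1\\
16 & 6&5&4&2&1 & 4&3&2&0\\
18 & 6&5&3&2&1 & 4&3&1&0\\
20 & 6&4&3&2&1 & & & &
\end{tabular}
\end{center}
By induction, $J(N,M)$ also contains $0,\dots,\dd(N,M')=B(m')$. It remains to find the value $B(m')+5$ for $c=20$.

Let $c=20$, $Z=V_{1,6}$ and $S=\D^{-1}Z=V_{1,-24}$. By Corollary \ref{commute}, $S$ commutes with $N$, and $\dd(N,Z)\le B(m_Z)=1$. By Proposition \ref{bound}, $\dd(S,M)=\oo(S,M)\le v_{5,23}(Y_{1,0})=1$. The non-highest monomials of $\chi_q(S)$ whose inverted factors are among $5_0^{-1},5_2^{-1},\dots$ are
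$$\gamma=5_0^{-1}7_{-2}8_{-1}\qquad\text{and}\qquad\gamma=5_2^{-1}4_1 .$$
The first one has extremal weight, and it equals $m_SA^{-u}$ with $u_{5,-1}=1$ and $u_{5,b}=0$ for $b\geq0$. So $\oo(S,M)=1$ by Lemma \ref{diagonal}. By Lemma \ref{positions}\,(3), the module $X'=S\hd M$ has highest monomial $\gamma m_M$ for one of these two $\gamma$. In either case \eqref{B additive} applies, and $\dd(N,X')=B(m_M)-1=B(m')+5$. This number belongs to $J(N,M)$ by Lemma \ref{key}. The proof of Theorem \ref{thm KR} is complete. \qed

\section{Other representations}\label{other sec}

\begin{thm}\label{thm counter}
Let $\g\neq\mathfrak{sl}_2$ and $d\geq1$. There exist a prime real module $V$ and $a\in q^\Z$ such that $V(a)\otimes V$ has exactly one non-zero proper submodule, and $\Rc_{V,V}(z)$ has a pole of order exactly $d$ at $z=a$.
\end{thm}

It is enough to find a prime real $V$ and an integer $s$ with
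\begin{equation}\label{goal}
\ell(V[-s]\otimes V)\le2,\qquad \dd(V[-s],V)=d.
\end{equation}
Indeed, by Theorem \ref{R thm}\,(1), both products $V[\pm s]\otimes V$ are then non-split of length two. The composition factor of highest weight is the head of one of them. So one of the two pole orders is $0$, and the other one is $d$.

\subsection{Type A\texorpdfstring{$_1$}{1}}\label{A1 sec}
The prime modules for $\mathfrak{sl}_2$ are the KR modules, see \cite{CP91}. So Theorems \ref{thm KR} and \ref{thm counter} give the following.

\begin{cor}
Conjecture \ref{conj} holds for all prime modules if and only if $\g=\mathfrak{sl}_2$. The same is true for \eqref{expect}. \qed
\end{cor}

Non-prime counterexamples exist already for $\mathfrak{sl}_2$. Let $V=V_{1,0}^{\otimes d}\otimes V_{1,6}$, so that $V[-4]=V_{1,-4}^{\otimes d}\otimes V_{1,2}$. The composition factors of $V_{1,0}\otimes V_{1,2}$ are $W^{(1)}_{2,0}$ and the trivial module. The modules $W^{(1)}_{2,0}$, $V_{1,0}$, $V_{1,-4}$, $V_{1,6}$ commute pairwise, so $V[-4]\otimes V$ has length two. On the other hand, $\dd(V[-4],V)=d$ by Theorem \ref{R thm}\,(4).

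\subsection{Cluster algebras}
From now on $\g\neq\mathfrak{sl}_2$. Let $\mathsf g=\g$ in the simply-laced types, and let $\mathsf g$ be of type A$_{2r-1}$, D$_{r+1}$, E$_6$, D$_4$ for $\g$ of type B$_r$, C$_r$, F$_4$, G$_2$, respectively. We call the nodes of $\mathsf g$ \emph{colors}.

The fundamental modules of the Hernandez--Leclerc category can be arranged in a sequence $(C_k)_{k\in\Z}$ with non-decreasing positions $p_k$ and with colors $\imath_k$, so that any $\ell(w_0)$ consecutive colors form a reduced word for the longest element $w_0$ of the Weyl group of $\mathsf g$. We take an admissible sequence in the sense of \cite{KKOP24}, see also \cite{FO21}. Let $k^+$ and $k^-$ be the next and the previous index with the same color as $k$.

Fix $n\geq1$. The classes of the modules $L(m)$, where $m$ is a monomial in $m_{C_1},\dots,m_{C_n}$, form a basis of the polynomial subring $K_n=\Z[C_1,\dots,C_n]$ of the Grothendieck ring. For $1\le k\le n$, let $U_k$ be the KR module whose highest monomial is the product of the $m_{C_{k'}}$ with $1\le k'\le k$ and $\imath_{k'}=\imath_k$. Consider the quiver on $\{1,\dots,n\}$ with the arrows
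\begin{equation}\label{quiver}
k^+\to k,\qquad\text{and}\qquad k\to k'\ \text{ if }k<k'<k^+<(k')^+\text{ and }\imath_k,\imath_{k'}\text{ are adjacent}.
\end{equation}
The vertices with $k^+>n$ are frozen, and we ignore the arrows between them. This seed is the mirror image of the initial seed used in \cite{KKOP24}.

\begin{thm}[\cite{KKOP20, KKOP24}]\label{cluster}
The ring $K_n$ is the cluster algebra with this initial seed. All cluster monomials are classes of real modules. If $U$ and $U'$ are exchanged by a mutation, then $\dd(U,U')=1$. \qed
\end{thm}

Cluster variables are irreducible elements of $K_n$, see \cite{GLS13}. The whole Grothendieck ring is a polynomial ring over $K_n$, so they are classes of prime modules.

\begin{lem}\label{two}
Let $U$, $U'$ be mutable variables of a seed which are joined by $d\geq1$ arrows. Let $M$ and $N$ be obtained by mutating this seed at $U$ and at $U'$, respectively. Then $\ell(M\otimes N)=2$ and $\dd(M,N)=d$.
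\end{lem}
\begin{proof}
The composition factors of $U\otimes M$ are monomials $P$, $Q$ in the seed which do not contain $U$. We may assume that $P$ contains $U'$ exactly $d$ times and $Q$ does not contain $U'$. Then $Q\otimes N$ is irreducible and $\dd(P,N)=d$. The exchange relation for $U'$ shows that $\ell(P\otimes N)=2$. Thus $\ell(U\otimes M\otimes N)=3$.

If $\ell(M\otimes N)\geq3$, then $U\otimes T$ is irreducible for every composition factor $T$ of $M\otimes N$. So the class of $U$ divides the class of $Q\otimes N$. The latter is a product of cluster variables other than $U$, and $K_n$ is factorial, a contradiction. Hence $\ell(M\otimes N)\le2$, and $J(N,M)=J(M,N)=\{0,\dd(M,N)\}$.

The module $U$ commutes with $N$, and $P$ is $U\hd M$ or $M\hd U$. By Lemma \ref{key} or its mirror version, $d\in\{0,\dd(M,N)\}$. So $\dd(M,N)=d$, and $M\otimes N$ is reducible.
\end{proof}

Let $\ve_1(X)$ and $\ve_n(X)$ be the exponents of $m_{C_1}$ and $m_{C_n}$ in $m_X$. If $U\otimes U'$ has composition factors $P$ and $Q$ in an exchange relation, then for $\ve=\ve_1,\ve_n$ we have
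\begin{equation}\label{max}
\ve(U)+\ve(U')=\max(\ve(P),\ve(Q)).
\end{equation}
Indeed, one of $m_P$, $m_Q$ is $m_Um_{U'}$, and the other one is $m_Um_{U'}A^{-u}$ with $u\geq0$. All positions in $A^u$ lie in $[p_1,p_n]$. By Lemma \ref{positions}\,(1), the variables at $p_1$ and $p_n$ have non-negative exponents in $A^u$.

\begin{prp}\label{pair}
For a suitable choice of $C_1,\dots,C_n$ and for every $d\geq1$, there are prime real modules $M,N$ with classes in $K_n$ such that
$$\ell(M\otimes N)=2,\quad\dd(M,N)=d,\quad \ve_n(M)=\ve_1(N)=1,\quad\ve_1(M)=\ve_n(N)=0.$$
\end{prp}
\begin{proof}
Choose adjacent colors $\sx,\sy$. Shift the numbering and choose $n$ so that $\imath_1=\sx$, $\imath_n=\sy$, and the word $\mathbf w=\imath_2\cdots\imath_{n-1}$ has at least $4\ell(w_0)$ letters. For any word, call a pair of consecutive occurrences $(k,k^+)$ of one letter a \emph{brick}. The rule \eqref{quiver} defines a quiver $Q(\cdot)$ on the set of bricks. The mutable part of the initial quiver is $Q(\sx\,\mathbf w\,\sy)$. We change the seed in three stages.

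\smallskip

First, we mutate at the mutable vertices of color $\sx$, from left to right. By induction, when the turn of $k$ comes, the arrows entering $k$ start at $k^+$ and at $k^-$ (if $k^-\geq1$). The arrows leaving $k$ end at the last vertex before $k^+$ of each adjacent color, when there is one. At the end, the mutable part is $Q(\mathbf w\,\sy\,\sx)$, and the vertex $k$ of color $\sx$ has become the brick which starts at the old letter $k^+$. This is the usual cyclic rotation of a word, cf. \cite{SW21}.

Let $f$ and $g$ be the last bricks of colors $\sx$ and $\sy$, and let $f'$ and $g'=n$ be the frozen vertices of these colors. The only arrows at $f'$ and $g'$ are now $f\to f'$ and $g'\to g$. By \eqref{max}, we have $\ve_1=1$ at $f'$, $\ve_n=1$ at $g'$, and all other values of $\ve_1$ and $\ve_n$ in the seed are zero. These properties persist as long as we do not mutate at $f$ or $g$.

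\smallskip

Second, we change $\mathbf w$ by braid relations. A commutation does not change the quiver. A move $\imath\jmath\imath\to\jmath\imath\jmath$ is the mutation at the brick formed by the two letters $\imath$, see \cite[Proposition 3.7]{SW21}. This brick lies inside $\mathbf w$, so it is neither $f$ nor $g$. In the positive braid monoid, $\mathbf w$ ends with $\Delta^4$, where $\Delta$ is the lift of $w_0$. A product of four reduced words is a right divisor of $\Delta^4$. So we may assume that $\mathbf w$ ends with $(\sy\sx)(\sx\sy)(\sy\sx)(\sx\sy)$. Number the last ten letters $\sy\,\sx\,\sx\,\sy\,\sy\,\sx\,\sx\,\sy\,\sy\,\sx$ of $\mathbf w\,\sy\,\sx$ by $1,\dots,10$, and consider the bricks
$$z_0=(3,6),\quad z_1=(2,3),\quad z_2=(6,7),\quad z_3=(1,4),\quad z_4=(5,8),\quad f=(7,10),\quad g=(8,9).$$
The arrows between them are
$$z_0\to z_1,\quad z_2\to z_0,\quad z_3\to z_0,\quad z_0\to z_4,\quad f\to z_2,\quad z_4\to f,\quad g\to z_4 .$$

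\smallskip

Third, we mutate in the subquiver $\{z_0,\dots,z_4\}$, which has type D$_4^{(1)}$. Let $f_i$ be the number of arrows $f\to z_i$ minus the number of arrows $z_i\to f$, and define $g_i$ similarly. We say that the quiver is in state $t$ if there are no arrows between $f$ and $g$, the arrows among the $z_i$ are $z_0\to z_i$ for $1\le i\le 4$, and
$$f_0=1,\quad \{f_1,\dots,f_4\}=\{0,0,-1,-1\},\quad g_0=t,\quad -t\le g_1,\dots,g_4\le1,\quad g_1+\dots+g_4=1-2t .$$
After the mutations at $z_2$ and $z_3$ we are in state $0$. In state $t$, mutate at $z_0$. The values at the leaves become $f_i+1\geq0$ and $g_i+t\geq0$. Then mutate at the four leaves. The values there become $-f_i-1$ and $-g_i-t$, and the values at $z_0$ become $-1+2=1$ and $-t+(1+2t)=t+1$. No arrows between $f$ and $g$ appear, since no mutated vertex has an arrow going to $f$ or $g$. Thus we are in state $t+1$.

Go to state $d$ and mutate at $f$. The new variable has $\ve_1=1$ and $\ve_n=0$. There are still $d$ arrows $g\to z_0$. The vertex $z_0$ is joined to $f$ by one arrow and is not joined to $f'$ or $g'$. The vertex $g$ is joined to $g'$ by one arrow and is not joined to $f$ or $f'$. Let $M$ and $N$ be the mutations of this seed at $g$ and at $z_0$, respectively. The proposition follows from Lemma \ref{two} and \eqref{max}.
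\end{proof}

\subsection{Proof of Theorem \ref{thm counter}}
Take $M$ and $N$ from Proposition \ref{pair}. Put
$$E=\D C_n,\qquad E'=\D^{-1}C_1[s].$$
By Corollary \ref{commute}\,(3), we can choose $s$ so that the position of $E'$ is larger than that of $E$ and $\dd(E,E')=1$. Define
$$V=L\big(m_M\,m_E\,m_{E'}\,m_{N[s]}\big).$$
We check that $V$ is real and prime, and that it satisfies \eqref{goal}.

\smallskip

Start with $X=M$, and replace $X$ by $S\hd X=L(m_Sm_X)$ for $S=E$, $E'$, $N[s]$ in turn. The result is $V$. At each step, exactly one pair consisting of a fundamental factor of $m_S$ and a fundamental factor of $m_X$ does not commute, and this pair has $\dd=1$. The pairs are $(E,C_n)$, $(E',E)$ and $(C_1[s],E')$. This follows from the last statement of Corollary \ref{commute} and from $\ve_n(M)=\ve_1(N)=1$. By subadditivity, $\dd(S,X)\le1$. So all these modules $X$ are real, including $V$.

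Since $\ve_n(N)=0$, the same statement shows that $S$ and $\D S$ commute with $N$ at each step. By Lemma \ref{key}, the length of $N\otimes X$ does not increase. By subadditivity and Theorem \ref{R thm}\,(3), the number $\dd(N,X)$ does not change. Hence $\ell(N\otimes V)\le2$ and $\dd(N,V)=d$.

Now keep $V$ fixed and apply the mirror image of this argument. Start with $X=N$, and replace $X$ by $X\hd S=L(m_Xm_S)$ for $S=E'[-s]=\D^{-1}C_1$, $E[-s]$, $M[-s]$ in turn. Again $\dd(S,X)\le1$. The modules $S$ and $\D^{-1}S$ commute with $V$, because all positions in $m_V$ are at least $p_1$ and $\ve_1(M)=0$. The result is $V[-s]$, and we obtain \eqref{goal}.

\smallskip

Finally, suppose that $V=L(m_1)\otimes L(m_2)$. We apply Lemma \ref{positions}\,(4) to several intervals. The interval $(-\infty,p_n]$ and the primality of $M$ show that $m_M$ divides one of the two monomials, say $m_1$. Next take the interval $[p_n,p_n+h]$. The variables of $m_M$ at position $p_n$ give a tensor product of fundamental modules which includes $C_n$, so it does not commute with $E$. Hence $m_E$ divides $m_1$. Since $E$ and $E'$ do not commute, $m_{E'}$ divides $m_1$ as well. The primality of $N[s]$ shows that $m_{N[s]}$ divides $m_1$ or $m_2$, and the second option is impossible because $E'$ does not commute with $C_1[s]$. Thus $m_2=1$, and $V$ is prime. \qed

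\end{document}
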